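\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\rel}{rel}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}[1]{\left\llbracket #1 \right\rrbracket}
\newcommand{\ap}[1]{\langle #1 \rangle}

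\begin{document}

\title{The hyperfinite II$_1$ factor is not infinitely generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry over to von Neumann algebras the mechanism by which Venturi and Viale recognize $H_{\omega_1}$ as the generic structure of set theory. It yields a sentence with three blocks of quantifiers which separates the hyperfinite II$_1$ factor $\R$ from the infinitely generic Connes-embeddable factors. Thus $\R$ is not infinitely generic, its theory is not $\forall\exists$-axiomatizable, and the existentially closed embeddable factors are not all elementarily equivalent. This answers questions of Farah, Goldbring, Hart and Sherman, and of Goldbring and Hart.

More generally, let $N$ be a II$_1$ factor which is embeddable or has property Gamma. We prove that the theory of $N$ is not $\forall\exists$-axiomatizable, and that the existentially closed models of its universal fragment have continuum many theories.
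\end{abstract}

\maketitle

\section*{Introduction}

This paper applies an idea from the model theory of sets to a problem on the hyperfinite II$_1$ factor $\R$.

Venturi and Viale \cite{VV} study models of set theory by means of Robinson's notions of existentially closed and infinitely generic structure. They find that the generic structures of the generic multiverse are the various $H_{\omega_1}$. Two facts are responsible for this: $H_{\omega_1}$ is existentially closed in its extensions (Levy's absoluteness), and any given set becomes countable in some extension (the collapse). So the generic structures have the same universal theory as the universe of sets, but they disagree with it on the size of sets.

We shall see that a disagreement of this kind occurs among the \emph{embeddable} factors, those which embed in an ultrapower of $\R$. Robinson's notions were developed for this class by Farah, Goldbring, Hart and Sherman \cite{FGHS}. They proved that $\R$ is existentially closed in the class, and that all existentially closed members have the same $\forall\exists$-theory. Three questions have remained.
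\begin{enumerate}
\item Is the theory of $\R$ $\forall\exists$-axiomatizable? This is asked in \cite[\S2]{FGHS}.
\item Is $\R$ an infinitely generic embeddable factor? A positive answer was asserted in \cite[Prop.~5.21]{FGHS}, but the proof was later found to be flawed, and the question is treated as open in \cite{GH}.
\item Are all existentially closed embeddable factors elementarily equivalent? Goldbring and Hart call this a major open question in \cite{GH}, and pose it again in \cite[Question~5.9]{GHsurvey}.
\end{enumerate}

Our main result (Thm.~\ref{thm:main}) answers all three in the negative. The separating sentence has the form $\inf\sup\inf$, which is the least possible complexity. We then show (Thm.~\ref{thm:many}) that the existentially closed embeddable factors have $2^{\aleph_0}$ theories. The latter result holds with $\R$ replaced by any II$_1$ factor $N$ such that $M_2(N)$ embeds in an ultrapower of $N$, and it follows that no such $N$ has a $\forall\exists$-axiomatizable theory. The closest earlier result is due to Farah, Jekel and Pi \cite{FJP}. Under the same hypothesis they obtained the weaker conclusion that the theory of $N$ is not model complete; for $\R$ this was in \cite{FGHS}.

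In our argument the role of a set is played by the center $Z_p$ of the relative commutant of a representation $p$ of a Kazhdan group. We prove that $Z_p$ is absolute between existentially closed factors. It is therefore separable in every one of them, however large: this is our form of ``every set is countable''. In a suitable extension all endomorphisms of $Z_p$ are then implemented by unitaries. In $\R$, on the contrary, the approximate versions of $Z_p$ obey a pigeonhole principle.

Two comments on related work are in order.
\begin{itemize}
\item Goldbring \cite{Gap} used property (T) to define commutants and bicommutants in existentially closed factors. He controls the bicommutant by an amalgamated free product over a subalgebra with property (T). That construction can lead out of the embeddable class, by a theorem of Alekseev, Liu and Thom \cite{ALT}. We never identify the bicommutant. We only show that it stops growing, by combining the strong amalgamation of \cite[\S4]{FGHS} with a passage to $2\times2$ matrices, a device also used in \cite{FJP}. That commutants of Kazhdan groups in matrix ultraproducts behave like finite objects is the theme of \cite{ALT,Thom}; our proof does not use the results of those papers.
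\item Separating existentially closed structures by coding arithmetic in the generic ones is a classical strategy, going back to the work of Macintyre \cite{Mac} and of Hirschfeld and Wheeler \cite{HW} on groups, division rings and arithmetic. To isolate a discrete set inside $Z_p$ we borrow H\aa stad's test for dictator functions \cite{Has}.
\end{itemize}

The material is arranged in five sections.
\begin{itemize}
\item \S\ref{sec:background} collects the model theory we need and builds a convenient model of the generic theory.
\item \S\ref{sec:levy} shows that $Z_p$ is definable and absolute.
\item \S\ref{sec:R} separates $\R$ from the generic factors.
\item \S\ref{sec:arith} translates second order arithmetic into the generic theory.
\item \S\ref{sec:many} counts the theories of existentially closed factors and draws the consequence for axiomatizability.
\end{itemize}

\section{Background on existentially closed factors}\label{sec:background}

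An \emph{algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$. Embeddings are unital and preserve $\tau$. We put $\ap{x,y}=\tau(y^*x)$ and $\|x\|_2=\ap{x,x}^{1/2}$. Distances and separability refer to $\|\cdot\|_2$, and $E_A$ is the trace preserving conditional expectation onto $A$. A \emph{symmetry} is a self-adjoint unitary. We fix a nonprincipal ultrafilter $\U$ on $\NN$.

We use continuous logic as in \cite[\S1.1]{FGHS}. Formulae are built from traces of $*$-polynomials by continuous functions and by $\sup$ and $\inf$ over the unit ball. We also quantify over self-adjoint contractions, by taking real parts, and over unitaries. The latter adds no quantifier alternation: all our formulae are Lipschitz, and a contraction $x$ is within $\|x^*x-1\|_2$ of a unitary, so a quantifier free penalty term suffices.

\begin{notation}
Throughout, $N$ is a separable II$_1$ factor such that
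\begin{equation}\label{eq:hyp}
M_2(N)\text{ embeds in }N^\U. \tag{$*$}
\end{equation}
$\K=\K_N$ is the class of algebras which embed in some ultrapower of $N$, that is, the class of models of the universal theory of $N$.
\end{notation}

The class $\K$ is closed under subalgebras, ultrapowers and unions of chains, and any two of its members embed in a third. By \eqref{eq:hyp} it is also closed under $M\mapsto M_2(M)$.

\begin{example}\label{ex:hyp}
If $N$ is embeddable, then $M_2(N)$ embeds in $\R^\U\subseteq N^\U$, so \eqref{eq:hyp} holds. If $N$ has property Gamma, take a projection $q\in N'\cap N^\U$ of trace $1/2$. Then $x\mapsto xq$ embeds $N$ in $qN^\U q$, and $M_2(qN^\U q)\cong N^\U$, so again \eqref{eq:hyp} holds.
\end{example}

\begin{definition}
$M\in\K$ is \emph{existentially closed} (e.c.) if every embedding of $M$ in a member of $\K$ preserves the values of the formulae $\inf_{\vec y}f(\vec x,\vec y)$ with $f$ quantifier free. The same then holds with $\sup$ in place of $\inf$.
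\end{definition}

The following facts are standard; see \cite[\S\S1--2]{FGHS}. Elementary substructures of e.c.\ algebras are e.c. An e.c.\ algebra satisfies the $\forall\exists$-theory of $N$, and in particular it is a II$_1$ factor. If $M_0\subseteq M$ are separable members of $\K$ and $M_0$ is e.c., then the diagonal embedding of $M_0$ in $M_0^\U$ extends to $M$.

\begin{theorem}[{\cite[\S5]{FGHS}}]
There is a largest subclass $\mathcal G$ of $\K$ such that every member of $\K$ embeds in a member of $\mathcal G$, and every embedding between members of $\mathcal G$ is elementary. Its members are e.c.\ and pairwise elementarily equivalent.
\end{theorem}

The members of $\mathcal G$ are the \emph{infinitely generic} members of $\K$. We call their common theory the \emph{generic theory}.

\begin{lemma}\label{lem:big}
There is an e.c.\ $\MM\in\K$ which satisfies the generic theory and has the following properties.
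\begin{enumerate}
\item\label{big1} $\MM$ contains a copy of $\R^\U$.
\item\label{big2} Let $(u_n)$ be a sequence of unitaries of $\MM$, and $Y$ a countable set of contractions of $\MM$. There is a unitary $u\in\MM$ with $f(u,\vec y)=\lim_\U f(u_n,\vec y)$ for all quantifier free $f$ and all $\vec y$ from $Y$.
\item\label{big3} If $A\subseteq\MM$ is a separable abelian subalgebra, every embedding $A\to\MM$ is the conjugation by a unitary of $\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an increasing chain $(M_\alpha:\alpha<\omega_1)$ in $\mathcal G$ with $M_\alpha\subseteq M_\alpha^\U\subseteq M_{\alpha+1}$, and let $\MM$ be its union. Every countable subset of $\MM$ lies in some $M_\alpha$. Hence the unit ball of $\MM$ is complete, and $\MM$ is an e.c.\ member of $\K$. The chain is elementary, so $\MM$ satisfies the generic theory.

Item (\ref{big1}) holds because $\R\subseteq M_0$. For (\ref{big2}), choose $M_\alpha$ containing the data and let $u=(u_n)_\U\in M_\alpha^\U$. For (\ref{big3}), let $A$ be generated by an increasing sequence of finite dimensional subalgebras $A_n$. Since $\MM$ is a II$_1$ factor, some unitary $u_n$ implements the given embedding on $A_n$. Now apply (\ref{big2}).
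\end{proof}

We fix such an $\MM$ from now on.

\section{Kazhdan groups and Levy absoluteness}\label{sec:levy}

Let $\Lambda$ be the group of integer $5\times5$ matrices
\[
\begin{pmatrix}1&a&c\\0&g&b\\0&0&1\end{pmatrix},\qquad g\in \mathrm{SL}_3(\ZZ),
\]
where $a$ is a row, $b$ is a column and $c\in\ZZ$. The subgroups $\Lambda_1=\{b=0,\,c=0\}$ and $\Lambda_2=\{a=0,\,c=0\}$ are copies of $\ZZ^3\rtimes\mathrm{SL}_3(\ZZ)$, which has property (T) \cite[\S1.7]{BHV}. The matrices with $g=1$, $a=0$, $b=0$ form a central copy of $\ZZ$, and each of them is the commutator of an element of $\Lambda_1$ with an element of $\Lambda_2$. So every element of $\Lambda$ is a product of at most six elements of $\Lambda_1\cup\Lambda_2$, and it follows that $\Lambda$ has property (T).

The group $\Lambda$ is finitely presented, being an extension of finitely presented groups. It is also residually finite, so its von Neumann algebra $L(\Lambda)$ embeds in $\R^\U$.

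\begin{notation}
Fix a finite presentation of $\Lambda$ with generating set $S$. Fix $K\geq1$ such that, in every unitary representation of $\Lambda$, every vector $\xi$ is within $K\max_{s\in S}\|s\xi-\xi\|$ of an invariant vector. For a tuple of unitaries $p=(p_s)_{s\in S}$ and a contraction $y$, put
\begin{align*}
\rho(p)&=\max\{\|r(p)-1\|_2: r\text{ a defining relator}\},\\
e(p,y)&=K\max_{s\in S}\|[p_s,y]\|_2,\\
\beta(p,y)&=\sup_{\|c\|\leq1}\big(\|[y,c]\|_2-2e(p,c)\big),\\
\delta(p,y)&=\beta(p,y)+e(p,y).
\end{align*}
These formulae are nonnegative. We call $p$ a \emph{representation} if $\rho(p)=0$. In that case $Z_p^M$ denotes the center of the relative commutant $p'\cap M$.
\end{notation}

The first lemma is an instance of the relation between spectral gap and definability studied in \cite{Gap}. It holds in every algebra.

\begin{lemma}\label{lem:def}
Let $p$ be a representation in an algebra $M$, let $Z=Z_p^M$, and let $y\in M$ be a contraction. Then $\|y-E_Z(y)\|_2\leq\delta(p,y)$, and $\delta(p,y)=0$ if $y\in Z$.
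\end{lemma}

\begin{proof}
Let $C=p'\cap M$ and $B=C'\cap M$. The choice of $K$, applied to the conjugation action on $L^2(M)$, gives $\|c-E_C(c)\|_2\leq e(p,c)$ for every contraction $c$.

If $y\in Z$, then $e(p,y)=0$ and $\|[y,c]\|_2=\|[y,c-E_C(c)]\|_2\leq2e(p,c)$ for all $c$. So $\delta(p,y)=0$.

For arbitrary $y$, we have $\|cyc^*-y\|_2\leq\beta(p,y)$ for every unitary $c\in C$. Since $E_B(y)$ lies in the closed convex hull of these conjugates, $\|y-E_B(y)\|_2\leq\beta(p,y)$. The same description of $E_B$ shows that $E_B(C)\subseteq B\cap C=Z$. Therefore
\[
\|y-E_Z(y)\|_2\leq\|y-E_BE_C(y)\|_2\leq\beta(p,y)+e(p,y).\qedhere
\]
\end{proof}

The next lemma is our counterpart of Levy's absoluteness. It is the only step which depends directly on \eqref{eq:hyp}.

\begin{lemma}\label{lem:levy}
Let $M_0\subseteq M$ be e.c.\ members of $\K$, with $M_0$ separable, and let $p$ be any $S$-tuple of unitaries of $M_0$. Then for every contraction $y\in M$
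\[
\dist(y,M_0)\leq\beta^M(p,y).
\]
If $p$ is a representation, then $Z_p^M=Z_p^{M_0}$.
\end{lemma}

\begin{proof}
To prove the inequality we may replace $M$ by a separable elementary substructure containing $M_0$ and $y$. Let $j:M\to M_0^\U$ extend the diagonal embedding of $M_0$.

Elements of $(M_0^\U)^\U$ are represented by double sequences. A sequence $(x_n)$ gives rise to two of these, namely $(x_n)_{m,n}$ and $(x_m)_{m,n}$. Composing with $j$, we obtain embeddings $j_1,j_2:M\to(M_0^\U)^\U$ which agree on $M_0$.

Write $j(y)=(y_n)_\U$ with each $y_n$ a contraction, and let $y_\infty\in M_0$ be the weak limit of $(y_n)$ along $\U$. Then
\[
\ap{j_1(y),j_2(y)}=\lim_{m\to\U}\lim_{n\to\U}\ap{y_n,y_m}=\|y_\infty\|_2^2=\lim_{n\to\U}\ap{y_n,y_\infty}=\ap{y,y_\infty}.
\]
Consequently
\[
\|j_1(y)-j_2(y)\|_2^2=2\|y\|_2^2-2\|y_\infty\|_2^2=2\|y-y_\infty\|_2^2.
\]
Now consider, in the algebra $M_2\big((M_0^\U)^\U\big)\in\K$,
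\[
J(x)=\begin{pmatrix}j_1(x)&0\\0&j_2(x)\end{pmatrix},\qquad c=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The map $J$ is an embedding of $M$, and $c$ commutes with $J(p)$. Since $M$ is e.c.,
\[
\beta^M(p,y)=\beta(J(p),J(y))\geq\|[J(y),c]\|_2=\|j_1(y)-j_2(y)\|_2\geq\|y-y_\infty\|_2 .
\]

Suppose that $p$ is a representation. By Lemma~\ref{lem:def}, in both algebras the unit ball of $Z_p$ is the zero set of $\delta(p,\cdot)$. By the inequality just proved, the zero set computed in $M$ is contained in $M_0$. On $M_0$ the two computations of $\delta$ agree, because $M_0$ is e.c.
\end{proof}

\begin{corollary}\label{cor:countable}
\emph{}
\begin{enumerate}
\item\label{count1} For every $S$-tuple $p$ of unitaries of $\MM$ there is a separable $M_0\subseteq\MM$ such that $\dist(y,M_0)\leq\delta(p,y)$ for all contractions $y\in\MM$.
\item\label{count2} There is a representation $p$ in $\MM$ with $Z_p^\MM\cong L^\infty[0,1]$.
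\end{enumerate}
\end{corollary}

\begin{proof}
For (\ref{count1}), apply Lemma~\ref{lem:levy} to a separable elementary substructure of $\MM$ containing $p$.

For (\ref{count2}), Lemma~\ref{lem:big}(\ref{big1}) gives a copy of $L(\Lambda)$ in $\MM$. Let $p$ consist of its canonical generators. Then $Z_p^\MM$ is abelian, and it is separable by (\ref{count1}). It contains the Haar unitary given by a central element of $\Lambda$ of infinite order, so it is diffuse.
\end{proof}

\section{The hyperfinite factor: is it generic?}\label{sec:R}

The algebra $Z=L^\infty[0,1]$ contains two independent copies of itself, together with a symmetry independent of both. We now write a sentence which records a consequence of this.

For unitaries $u_1,u_2,z$ and contractions $y,y'$, let
\[
\Phi(y)=(u_1yu_1^*)(u_2yu_2^*),
\]
\[
\chi(y,y')=\max\Big\{\delta(p,\Phi(y)),\ \big|\ap{\Phi(y),\Phi(y')}-\ap{y,y'}^2\big|,\ \big|\ap{\Phi(y),z}\big|\Big\}.
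\]
The map $\Phi$ is $2$-Lipschitz and $\delta(p,\cdot)$ is $(2+2K)$-Lipschitz. So $\chi$ is $L$-Lipschitz in each of $y,y'$, where $L=4+4K$. Put
\[
\sigma_0(p,u_1,u_2,z)=\max\Big\{\rho(p),\ \delta(p,z),\ \sup_{y,y'}\big(\chi(y,y')-L\delta(p,y)-L\delta(p,y')\big)\Big\},
\]
and let $\sigma$ be the infimum of $\sigma_0$ over all unitaries $p_s,u_1,u_2,z$. Each positive occurrence of $\delta$ contributes a $\sup$, and each negative one an $\inf$. Thus $\sigma$ is a nonnegative sentence with prenex form $\inf\sup\inf$.

\begin{theorem}\label{thm:main}
$\sigma^M=0$ for every infinitely generic $M\in\K$, while $\sigma^\R>0$.
\end{theorem}

In $\R$ we have to deal with tuples $p$ which are only approximate representations. The following lemma prevents the resulting errors from accumulating.

\begin{lemma}\label{lem:improve}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $p$ is a tuple of unitaries of $\R$ with $\rho(p)<\eta$, then for every unitary $y\in\R$ there is a unitary $v\in\R$ such that
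\[
\delta(p,v)<\varepsilon,\qquad \|y-v\|_2<2\delta(p,y)+\varepsilon .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(p_n,y_n)$ with $\rho(p_n)\to0$. They define a representation $p$ and a unitary $y$ in $\R^\U$. Let $Z=Z_p^{\R^\U}$ and $a=E_Z(y)$, and write $a=v|a|$ with $v$ a unitary of $Z$. Since $\operatorname{Re}\ap{a,y}\leq\tau(|a|)=\ap{a,v}$, we have $\|a-v\|_2\leq\|a-y\|_2$. By Lemma~\ref{lem:def},
\[
\delta(p,v)=0,\qquad \|y-v\|_2\leq2\|y-a\|_2\leq2\delta(p,y).
\]
Represent $v$ by unitaries $v_n\in\R$. By \L o\'s's theorem, for $\U$-almost all $n$ the unitary $v_n$ satisfies the conclusion for $(p_n,y_n)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first assertion it is enough to compute $\sigma$ in $\MM$. Take $p$ as in Corollary~\ref{cor:countable}(\ref{count2}) and let $Z=Z_p^\MM$. Identify $Z$ with $Z\mathbin{\bar\otimes}Z\mathbin{\bar\otimes}\mathbb C^2$, where $\mathbb C^2$ carries the uniform trace. By Lemma~\ref{lem:big}(\ref{big3}) there are unitaries $u_1,u_2\in\MM$ such that for all $y\in Z$
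\[
u_1yu_1^*=y\otimes1\otimes1,\qquad u_2yu_2^*=1\otimes y\otimes1 .
\]
Let $z=1\otimes1\otimes(1,-1)$. For contractions $y,y'\in Z$ we have $\Phi(y)=y\otimes y\otimes1\in Z$, and so $\chi(y,y')=0$. For arbitrary contractions $y,y'\in\MM$, Lemma~\ref{lem:def} now gives
\[
\chi(y,y')\leq L\|y-E_Z(y)\|_2+L\|y'-E_Z(y')\|_2\leq L\delta(p,y)+L\delta(p,y').
\]
Since $\rho(p)=\delta(p,z)=0$, we conclude that $\sigma^\MM=0$.

For the second assertion let $\gamma=1/28$ and $\varepsilon=\gamma/(2L+1)$, and let $\eta$ be given by Lemma~\ref{lem:improve}. Suppose that $\sigma^\R=0$, and choose unitaries of $\R$ with
\[
\sigma_0(p,u_1,u_2,z)<\min\{\varepsilon,\eta\}.
\]
This is an open condition. As $\R$ is hyperfinite, we may assume that $p$ lies in a finite dimensional subfactor $A\subseteq\R$.

Call a set $F$ of unitaries of $\R$ \emph{separated} if $\delta(p,y)\leq\varepsilon$ for all $y\in F$, and $|\ap{y,y'}|\leq1/2$ for all distinct $y,y'\in F$.

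We first bound the size of a separated set $F$. If $y\in F$, then $\|[y,c]\|_2\leq\varepsilon$ for every unitary $c\in A'\cap\R$. Since $(A'\cap\R)'\cap\R=A$, averaging gives $\|y-E_A(y)\|_2\leq\varepsilon$. Distinct members of $F$ are at distance at least $1$, so their images under $E_A$ are at distance at least $1/2$. The unit ball of $A$ is compact, so $|F|$ is bounded by a finite number depending only on $A$.

Let $F$ be a separated set of largest size. For $y,y'\in F$ we have
\[
\chi(y,y')\leq(2L+1)\varepsilon=\gamma .
\]
In particular $\Phi(y)$ is a unitary with $\delta(p,\Phi(y))\leq\gamma$. By Lemma~\ref{lem:improve} there is a unitary $v_y$ with $\delta(p,v_y)<\varepsilon$ and $\|v_y-\Phi(y)\|_2\leq3\gamma$. For $y\in F$, and $y'\in F$ distinct from $y$, we get
\[
|\ap{v_y,v_{y'}}|\leq|\ap{y,y'}|^2+7\gamma\leq\tfrac12,\qquad |\ap{v_y,z}|\leq4\gamma\leq\tfrac12 .
\]
Also $\delta(p,z)<\varepsilon$. Hence $\{v_y:y\in F\}\cup\{z\}$ is a separated set with $|F|+1$ elements, contradicting the choice of $F$.
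\end{proof}

\begin{corollary}\label{cor:R}
\emph{}
\begin{enumerate}
\item $\R$ is not an infinitely generic embeddable factor.
\item There are two separable e.c.\ embeddable factors which differ on an $\inf\sup\inf$ sentence.
\item $\Th(\R)$ is not $\forall\exists$-axiomatizable.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $N=\R$. The first item is immediate. Let $M$ be a separable elementary substructure of $\MM$. Then $M$ is e.c., and so is $\R$ by \cite[\S2]{FGHS}. Since $\sigma^M\neq\sigma^\R$, the second item follows. The third holds because $M$ satisfies the $\forall\exists$-theory of $\R$.
\end{proof}

\begin{remark}
Two blocks of quantifiers cannot suffice in the second item, by \cite[\S2]{FGHS}. The possibility that all e.c.\ embeddable factors agree on sentences with three blocks was left open in \cite{GH}.

As explained in \cite[\S2]{FGHS}, the third item means that there is a chain $\R_0\subseteq\R_1\subseteq\cdots$ of separable factors elementarily equivalent to $\R$ whose union generates a factor not elementarily equivalent to $\R$.
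\end{remark}

\section{Second order arithmetic and the generic theory}\label{sec:arith}

We return to an arbitrary $N$ satisfying \eqref{eq:hyp}. Our aim is to define in $\MM$ a countably infinite set together with all binary relations on it.

Let $\mathcal L_2$ be the second order language with equality, individual variables, binary relation variables, and the logical symbols $\neg,\wedge,\exists$. Let $T_2$ be the set of its sentences which are true in a countably infinite set, the relation variables ranging over all binary relations. In $\mathcal L_2$ one can say that a relation is a successor relation of order type $\omega$, and define sum and product from it. So true second order arithmetic reduces computably to $T_2$. By Tarski's theorem, $T_2$ is not definable without parameters in second order arithmetic.

\begin{theorem}\label{thm:arith}
There is a computable map $\theta\mapsto\sigma_\theta$, independent of $N$, from sentences of $\mathcal L_2$ to sentences about algebras, such that in every infinitely generic $M\in\K$
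\[
\sigma_\theta^M=1\ \text{ if }\theta\in T_2,\qquad \sigma_\theta^M=0\ \text{ if }\theta\notin T_2 .
\]
\end{theorem}

The definition of the set will use parameters, and a continuous sentence cannot single out the intended parameters exactly. We therefore describe a wider family of parameters, the frames, and use Corollary~\ref{cor:countable} to show that every frame gives correct answers. All formulae in this section are evaluated in $\MM$.

\begin{notation}
Let $\varepsilon=10^{-8}$. For $a<b$ let $h_{a,b}$ be the continuous function which equals $1$ on $(-\infty,a]$, equals $0$ on $[b,\infty)$, and is affine in between. The letters $y,y',\dots$ now range over self-adjoint contractions, $u,u'$ over unitaries, and $P=(p,u_1,u_2,u_3)$ over tuples of unitaries. Suppressing $P$ from the notation, put
\begin{align*}
\psi(y)&=|\tau(y)|+\big|\tau\big((u_1yu_1^*)(u_2yu_2^*)(u_3yu_3^*)\big)-\tfrac12\big|,\\
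D(y)&=\delta(p,y)+\psi(y),\\
\pt(y)&=h_{\varepsilon,2\varepsilon}(D(y)),\\
m(u,y,y')&=\|[uyu^*,y']\|_2,\\
b(u)&=\sup_{y,y'}\ \pt(y)\pt(y')\min\{m(u,y,y'),\,2-m(u,y,y')\},\\
\rel(u)&=h_{1/4,1/2}(b(u)).
\end{align*}
Note that $\psi$ is $4$-Lipschitz, and that $m$ is $2$-Lipschitz in each of $y,y'$.

We regard $y$ as an individual variable and $u$ as a relation variable. To each formula $\theta$ of $\mathcal L_2$ we assign a formula $\Qp{\theta}$ with values in $[0,1]$:
\begin{align*}
\Qp{y=y'}&=h_{1/3,2/3}(\|y-y'\|_2),&\Qp{u(y,y')}&=1-h_{2/3,4/3}(m(u,y,y')),\\
\Qp{\neg\theta}&=1-\Qp{\theta},&\Qp{\theta\wedge\theta'}&=\min\{\Qp{\theta},\Qp{\theta'}\},\\
\Qp{\exists y\,\theta}&=\sup_y\min\{\pt(y),\Qp{\theta}\},&\Qp{\exists u\,\theta}&=\sup_u\min\{\rel(u),\Qp{\theta}\}.
\end{align*}
Disjunction is the usual abbreviation, and is thus translated by $\max$.
\end{notation}

\begin{definition}
A \emph{point} of $P$ is a $y$ with $D(y)\leq2\varepsilon$. The tuple $P$ is a \emph{frame} if:
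\begin{enumerate}
\item[(F1)] Any two points are at distance less than $1/100$ or greater than $1$.
\item[(F2)] Every point is at distance less than $1/100$ from some $y'$ with $D(y')<\varepsilon$.
\item[(F3)] There is $u$ such that $m(u,y,y')<1/8$ for all points $y,y'$.
\item[(F4)] For every $u$ with $b(u)\leq1/4$ and all points $y_0,y_0'$, there is $u'$ such that for all points $y,y'$
\[
\Big|\,m(u',y,y')-2\Qp{u(y,y')\vee(y=y_0\wedge y'=y_0')}\Big|<1/8 .
\]
\end{enumerate}
By (F1), being at distance less than $1/100$ is an equivalence relation on the points of a frame. We write $X_P$ for the set of its classes.
\end{definition}

\begin{lemma}\label{lem:frames}
Let $P$ be a frame. Then $X_P$ is countable. For every sentence $\theta$ of $\mathcal L_2$, the value $\Qp{\theta}$ is $1$ if $\theta$ is true in $X_P$, and $0$ otherwise.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:countable}(\ref{count1}) all points are within $2\varepsilon$ of one separable subalgebra. Inequivalent points are at distance greater than $1$, so $X_P$ is countable. For points $y,y'$, the value $\Qp{y=y'}$ is $1$ if they are equivalent and $0$ if they are not.

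Suppose that $b(u)<1/2$. Replacing points $y,y'$ by equivalent points changes $m(u,y,y')$ by less than $0.04$. By (F2) every class has a member with $\pt=1$. Hence, for all points $y,y'$, the number $m(u,y,y')$ is within $0.54$ of $0$ or of $2$, and which case occurs depends only on their classes. So $\Qp{u(y,y')}$ is the characteristic function of a relation $E_u$ on $X_P$.

We claim that every relation $E$ on $X_P$ is $E_u$ for some $u$ with $b(u)\leq1/4$. Say that $u$ \emph{codes $E$ within $t$} if $|m(u,y,y')-2\cdot1_E(y,y')|\leq t$ for all points $y,y'$. For $t\leq1/4$ this implies $b(u)\leq t$ and $E_u=E$. By (F3), (F4) and induction, every finite relation is coded within $1/8$.

Since $X_P$ is countable, $E$ is the union of an increasing sequence of finite relations $E_n$. Let $w_n$ code $E_n$ within $1/8$, and let $Y$ contain one point from each class. Lemma~\ref{lem:big}(\ref{big2}), applied to $(w_n)$ and $Y$, gives a unitary $u$ with
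\[
|m(u,y,y')-2\cdot1_E(y,y')|\leq1/8\qquad\text{for all }y,y'\in Y.
\]
Then $u$ codes $E$ within $1/8+0.04<1/4$, which proves the claim.

To summarize, every $y$ with $\pt(y)>0$ represents an element of $X_P$, and every element has a representative with $\pt(y)=1$. Likewise every $u$ with $\rel(u)>0$ represents a relation on $X_P$, and every relation has a representative with $\rel(u)=1$. By induction on the formula $\theta$, the value of $\Qp{\theta}$ at any representatives is the truth value of $\theta$ at the objects they represent.
\end{proof}

\begin{lemma}\label{lem:standard}
There is a formula $\Fr(P)$ such that every $P$ with $\Fr(P)>0$ is a frame, and there is a $P$ with $\Fr(P)\geq\varepsilon$ and $X_P$ infinite.
\end{lemma}

\begin{proof}
Write each implication in (F1)--(F4) as a disjunction. Their conjunction is then built by $\wedge,\vee,\forall,\exists$ from strict inequalities. Write each of these as $f>0$, where $f$ is the difference of its two sides. Let $\Fr$ be obtained by replacing $f>0$ with $f$, and $\wedge,\vee,\forall,\exists$ with $\min,\max,\inf,\sup$.

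If $\Fr(P)>0$, then $P$ is a frame. Moreover $\Fr(P)\geq\varepsilon$ provided (F1)--(F4) remain true when all inequalities in their hypotheses are relaxed by $\varepsilon$ and all inequalities in their conclusions hold with a margin of at least $\varepsilon$. We construct such a $P$.

\smallskip
\emph{The parameters.} Take $p$ as in Corollary~\ref{cor:countable}(\ref{count2}). The algebra $Z=Z_p^\MM$ is generated by independent symmetries $r_i$ of trace $0$, for $i\in\NN$. It also contains jointly independent symmetries $a_i,b_i,c_i$ with $\tau(a_i)=\tau(b_i)=0$ and $\tau(c_i)=1/2$. By Lemma~\ref{lem:big}(\ref{big3}) there are unitaries such that for all $i$
\[
u_1r_iu_1^*=a_i,\qquad u_2r_iu_2^*=b_i,\qquad u_3r_iu_3^*=a_ib_ic_i .
\]
Let $P=(p,u_1,u_2,u_3)$. Then $D(r_i)=0$, and $\|r_i-r_j\|_2=\sqrt2$ for $i\neq j$.

\smallskip
\emph{The points.} The following computation is the one behind H\aa stad's test \cite{Has}. Expand a self-adjoint contraction $y\in Z$ as $\sum_F\hat y_F\prod_{i\in F}r_i$, where $F$ ranges over the finite subsets of $\NN$. The coefficients are real and $\sum_F\hat y_F^2\leq1$. With $\mu=\sup_i\hat y_{\{i\}}$, independence gives
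\[
\tau\big((u_1yu_1^*)(u_2yu_2^*)(u_3yu_3^*)\big)=\sum_F2^{-|F|}\hat y_F^3\leq|\tau(y)|+\max\{\mu/2,\,1/4\}.
\]
So $1/2-\psi(y)\leq\max\{\mu/2,1/4\}$. If $\psi(y)<1/4$, it follows that $\mu\geq1-2\psi(y)$. The supremum is then attained at some $i$, and
\[
\|y-r_i\|_2^2\leq2-2\mu\leq4\psi(y).
\]
Now let $y\in\MM$ satisfy $D(y)\leq3\varepsilon$. By Lemma~\ref{lem:def}, $\|y-E_Z(y)\|_2\leq3\varepsilon$ and $\psi(E_Z(y))\leq4D(y)\leq12\varepsilon$. Therefore for some $i$
\begin{equation}\label{eq:near}
\|y-r_i\|_2\leq3\varepsilon+\sqrt{48\varepsilon}<10^{-3}.
\end{equation}

\smallskip
\emph{The relations.} We show that for every $E\subseteq\NN^2$ there is a unitary $u$ with
\begin{equation}\label{eq:code}
m(u,r_i,r_j)=2\cdot1_E(i,j)\qquad\text{for all }i,j.
\end{equation}
By Lemma~\ref{lem:big}(\ref{big2}) it suffices to treat finite $E$. The factor $\MM$ contains a copy of $\big(\bar\bigotimes_jM_2(\mathbb C)\big)\mathbin{\bar\otimes}L^\infty[0,1]$. After conjugating it by a unitary given by Lemma~\ref{lem:big}(\ref{big3}), we may assume that $r_j$ is the matrix $\operatorname{diag}(1,-1)$ in the $j$-th copy of $M_2(\mathbb C)$. Let $x_j$ be the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in that copy, and let $(t_i)$ be independent symmetries of trace $0$ in $L^\infty[0,1]$. The elements
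\[
s_i=t_i\prod_{j:\,(i,j)\in E}x_j
\]
are commuting independent symmetries of trace $0$. So some unitary $u$ satisfies $ur_iu^*=s_i$ for all $i$. Now $s_i$ anticommutes with $r_j$ if $(i,j)\in E$, and commutes with it otherwise. This gives \eqref{eq:code}.

\smallskip
\emph{The frame conditions.} By \eqref{eq:near}, every $y$ with $D(y)\leq3\varepsilon$ is within $10^{-3}$ of a unique $r_i$. This gives (F1) and (F2) with the required margins, and shows that $X_P$ is infinite. Moving $y,y'$ to the nearest $r_i,r_j$ changes $m(u,y,y')$ by at most $0.004$. So \eqref{eq:code} for $E=\emptyset$ gives (F3) with the required margin.

For (F4), let $b(u)\leq1/4+\varepsilon$ and put $E=\{(i,j):m(u,r_i,r_j)>1\}$. If $y,y'$ are within $10^{-3}$ of $r_i,r_j$, then $\Qp{u(y,y')}=1_E(i,j)$. Let $r_k,r_l$ be nearest to $y_0,y_0'$, and let $u'$ satisfy \eqref{eq:code} for $E\cup\{(k,l)\}$. Then the absolute value in (F4) is at most $0.004$ whenever $D(y),D(y')\leq3\varepsilon$.
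\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Let $\iota$ be a sentence of $\mathcal L_2$ saying that some function from the domain to itself is injective and not surjective. Put
\[
\sigma_\theta=\sup_P\min\big\{1-h_{0,\varepsilon}(\Fr(P)),\ \Qp{\iota\wedge\theta}\big\}.
\]
It is enough to evaluate this sentence in $\MM$. If $\theta\in T_2$, the tuple constructed in Lemma~\ref{lem:standard} gives the value $1$, by Lemma~\ref{lem:frames}. Conversely, suppose that some $P$ gives a positive value. Then $P$ is a frame, and by Lemma~\ref{lem:frames} the set $X_P$ is countably infinite and satisfies $\theta$. So $\theta\in T_2$.
\end{proof}

\section{Existentially closed factors and $\forall\exists$-axiomatizability}\label{sec:many}

\begin{theorem}\label{thm:many}
Let $N$ be a separable II$_1$ factor satisfying \eqref{eq:hyp}. Then $\K_N$ has $2^{\aleph_0}$ separable e.c.\ members, no two of which are elementarily equivalent. In particular this holds for the class of embeddable algebras.
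\end{theorem}

The universal theory of $N$ may itself be very complicated, so the complexity of $T_2$ does not give the theorem at once. We use an absoluteness argument to reduce to a simply definable $N$. It rests on three classical facts of effective descriptive set theory \cite[\S\S4D--4F]{Mos}:
\begin{itemize}
\item the relation ``$A$ is $\Delta^1_1(t)$'' between reals $A$ and $t$ is $\Pi^1_1$;
\item every nonempty $\Pi^1_1$ set of reals has a $\Delta^1_2$ member;
\item a $\Sigma^1_1(t)$ set of reals with a member which is not $\Delta^1_1(t)$ has a perfect subset.
\end{itemize}

We code a separable algebra by a real which lists the $*$-moments of a sequence dense in its unit ball. Being a code of an algebra, or of a II$_1$ factor, is an arithmetical condition. Call a quantifier free formula \emph{rational} if it is built from real parts of traces of $*$-polynomials over $\mathbb Q(i)$ by $\min$ and $\max$. Such formulae are uniformly dense among the quantifier free formulae.

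\begin{lemma}\label{lem:codes}
The following conditions on reals $t,s$ are arithmetical:
\begin{enumerate}
\item $t$ codes a II$_1$ factor $N$ satisfying \eqref{eq:hyp};
\item $t$ codes such an $N$, and $s$ codes an e.c.\ member $M$ of $\K_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A separable algebra belongs to $\K_N$ if and only if every inequality $f<0$, with $f$ rational, which has a solution in it has a solution in $N$. Solvability can be tested on the dense sequences, so this condition is arithmetical. Applying it to $M_2(N)$ gives the first item.

We claim that $M\in\K_N$ is e.c.\ if and only if the following holds.
\begin{quote}
For every rational $f$ and every $\vec a$ from the dense sequence of $M$ with $\inf_{\vec y}f(\vec a,\vec y)>0$ in $M$, there are a rational $g$ and a tuple $\vec b$ from the dense sequence such that $g(\vec a,\vec b)<0$, and such that the system $g(\vec x,\vec z)<0$, $f(\vec x,\vec y)<0$ has no solution in $N$.
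\end{quote}
Such a system has no solution in any member of $\K_N$. So the condition implies that $\inf_{\vec y}f(\vec a,\vec y)\geq0$ in every extension of $M$ in $\K_N$. By density of the rational formulae and of the tuples $\vec a$, it follows that $M$ is e.c.

Conversely, suppose that the condition fails for $f$ and $\vec a$. Then any finitely many moments of the dense sequence of $M$ can be approximated in $N$ together with a solution of $f<0$. This gives an embedding of $M$ in $N^\U$ under which $\inf_{\vec y}f(\vec a,\vec y)\leq0$, so $M$ is not e.c.

The displayed condition is arithmetical in $(t,s)$, which proves the second item.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
For an algebra $M$ let $A_M=\{\theta:\sigma_\theta^M>1/2\}$, regarded as a real. It depends only on $\Th(M)$. The values of formulae at the dense sequence are determined from a code of $M$ by an arithmetical recursion on formulae. Hence the map from codes to $A_M$ is $\Delta^1_1$.

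Let $V$ be the set of reals $t$ which code a II$_1$ factor $N_t$ satisfying \eqref{eq:hyp}. For $t\in V$ put
\[
\mathcal S_t=\{A_M: M\text{ is a separable e.c.\ member of }\K_{N_t}\}.
\]
By Lemma~\ref{lem:codes}, $V$ is arithmetical and the relation ``$t\in V$ and $A\in\mathcal S_t$'' is $\Sigma^1_1$. By Theorem~\ref{thm:arith}, applied to a separable elementary substructure of an infinitely generic factor,
\[
T_2\in\mathcal S_t\qquad\text{for every }t\in V.
\]
Consider the $\Pi^1_1$ set
\[
B=\{t\in V:\text{ every member of }\mathcal S_t\text{ is }\Delta^1_1(t)\}.
\]
If $B$ were nonempty, it would have a $\Delta^1_2$ member $t$. Then $T_2$ would be $\Delta^1_1(t)$, and hence definable without parameters in second order arithmetic, which is false. So $B$ is empty. Thus, for every $t\in V$, the $\Sigma^1_1(t)$ set $\mathcal S_t$ has a perfect subset.
\end{proof}

\begin{corollary}\label{cor:inductive}
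Let $N$ be a II$_1$ factor such that $M_2(N)$ embeds in an ultrapower of $N$. Then $\Th(N)$ is not $\forall\exists$-axiomatizable. In particular this is so if $N$ is embeddable or has property Gamma.
\end{corollary}

\begin{proof}
Passing to an elementary substructure, we may assume that $N$ is separable, and then \eqref{eq:hyp} holds. Every e.c.\ member of $\K_N$ satisfies the $\forall\exists$-theory of $N$. If this theory axiomatized $\Th(N)$, all of them would be elementarily equivalent to $N$, contradicting Theorem~\ref{thm:many}. The last assertion follows from Example~\ref{ex:hyp}.
\end{proof}

A model complete theory is $\forall\exists$-axiomatizable, so Corollary~\ref{cor:inductive} strengthens the theorem of \cite{FJP} quoted in the introduction. We do not know whether the hypothesis \eqref{eq:hyp} can be dropped. A proof of Lemma~\ref{lem:levy} which avoids it would show that no II$_1$ factor has a model complete theory.

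\end{document}
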